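\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{A note on the squares of sections of broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Hayano's theorem that, in every genus $g\geq 2$, some non-trivial simplified broken Lefschetz fibration with no $(-1)$-sphere in its fibers has infinitely many homotopy classes of sections.
Our sections are modeled on the graphs of $w\mapsto w^{2k}$, and their self-intersection numbers are pairwise distinct.
The same computation also proves Hayano's theorem that every integer is the square of a section of a non-trivial simplified broken Lefschetz fibration of genus $g$.
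\end{abstract}

\maketitle

\section{Introduction}

Auroux, Donaldson and Katzarkov \cite{ADK} enlarged the class of Lefschetz fibrations by allowing indefinite folds, and the resulting maps are now called broken Lefschetz fibrations.
The simplified ones, introduced by Baykur \cite{Ba}, can still be described by monodromy, so one may ask how closely they resemble Lefschetz fibrations.
Hayano studied this question for sections and obtained two theorems.

\begin{thm}[Hayano {\cite[Theorem 1.2]{H}}]\label{main1}
In each genus $g\geq 2$ there is a non-trivial simplified broken Lefschetz fibration over $S^2$ whose fibers contain no $(-1)$-spheres and whose sections represent infinitely many homotopy classes.
\end{thm}

\begin{thm}[Hayano {\cite[Theorem 1.4]{H}}]\label{main2}
In each genus $g\geq 2$, every integer is the self-intersection number of a section of some non-trivial simplified broken Lefschetz fibration over $S^2$.
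\end{thm}

To prove Theorem \ref{main1}, Hayano identifies a total space by Kirby calculus and separates its sections by studying the action of $\pi_1$ on $\pi_2$.
For Theorem \ref{main2} he uses another construction, with a different fibration for each integer.

Theorem \ref{main1} was meant to contrast with a finiteness statement of Smith \cite{Smi} for Lefschetz fibrations.
Lee and Serv\'an \cite{LS1} have since disproved that statement, and their examples give a second proof of Theorem \ref{main1}, with empty fold locus.
They wind a section around a loop fixed by part of the monodromy.
The resulting sections all have the same square, and are distinguished by their intersections with an auxiliary $2$-cycle.

In the following theorem the squares themselves distinguish the sections.
Its proof therefore needs no Kirby calculus, no homotopy groups and no auxiliary cycle.
It uses one classical relation among Dehn twists and one winding number.

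\begin{thm}\label{main}
For every $g\geq 2$ there is a genus-$g$ simplified broken Lefschetz fibration $f:M\rightarrow S^2$ with the following properties:
\begin{enumerate}[(1)]
\item $f$ has both Lefschetz and indefinite fold singularities, and no fiber of $f$ contains an embedded $2$-sphere;
\item $f$ has sections $\sigma_k$ $(k\in\mathbb{Z})$ with $[\sigma_k]^2=[\sigma_0]^2-2k$.
\end{enumerate}
\end{thm}

Homotopic sections are homologous and so have equal squares.
Thus Theorem \ref{main1} is an immediate consequence.
The fold is essential to Theorem \ref{main}: the squares of the sections of a non-trivial relatively minimal Lefschetz fibration of genus $g\geq2$ over $S^2$ are negative \cite{Smi,Sti} and bounded below \cite[Lemma 1.2]{LS2}.

\begin{rem}
The idea of winding a section around a loop in the fiber is that of Lee and Serv\'an \cite{LS1}.
What differs here is that the monodromy \emph{reverses} the loop, so that the wound section closes up only after a fold has killed the loop.
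The fact that a fold turns twisting along its vanishing cycle into self-intersection already underlies Hayano's proof of Theorem \ref{main2}, as does the chain relation.
Sections of positive square in genus $1$ go back to Baykur \cite{Ba}.
\end{rem}

Section \ref{pre} recalls the definitions and the chain relation.
In Section \ref{pro1} we prove Theorem \ref{main}, and with it Theorem \ref{main1}.
In Section \ref{pro2} we deduce Theorem \ref{main2} by taking one fiber sum.
No result of \cite{H}, \cite{LS1} or \cite{LS2} is used in the proofs, and we do not discuss the results of \cite{H} on spin structures.

\section{Preliminaries}\label{pre}

\subsection{Broken Lefschetz fibrations}

\begin{defn}
A smooth map $f$ from a compact oriented $4$-manifold $M$ to a compact oriented surface $B$, with $f^{-1}(\partial B)=\partial M$, is a {\it broken Lefschetz fibration} (BLF) if each critical point has one of two local forms:
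\begin{itemize}
\item $(z_1,z_2)\mapsto z_1z_2$, in complex coordinates compatible with the orientations (a {\it Lefschetz singularity});
\item $(t,x_1,x_2,x_3)\mapsto (t,x_1^2+x_2^2-x_3^2)$ (an {\it indefinite fold singularity}).
\end{itemize}
A BLF without folds is a {\it Lefschetz fibration} (LF).

A BLF over $S^2$ is {\it simplified} if its fibers are connected, it is injective on its critical set, and its fold locus is either empty or a circle.
In the second case the image of this circle separates fibers of some genus $g$ (the {\it higher side}) from fibers of genus $g-1$ (the {\it lower side}).
We then require all Lefschetz singularities to lie in the higher side, and call $g$ the {\it genus} of $f$.
\end{defn}

A smooth section $\sigma:S^2\rightarrow M$ is an embedding which misses the critical points.
Its normal bundle is $\sigma^\ast\ker df$, and its square $[\sigma]^2$ is the Euler number of this bundle.

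\subsection{The hyperelliptic involution as a monodromy}\label{hyp}

Fix $g\geq2$.
Let $q:\Sigma\rightarrow S^2$ be a double cover with $2g+2$ branch points, so that $\Sigma$ has genus $g$, and let $\iota$ be its covering involution.
The preimage of a disk containing exactly two branch points is a non-separating annulus $A$.
We choose a coordinate on it, compatible with the orientation, in which
\[
A=\{z\in\mathbb{C}\mid 1/2\leq|z|\leq2\},\qquad \iota(z)=1/z.
\]
Let $p\in A$ be the fixed point $z=1$, let $U$ be a small invariant disk around $p$, and put $\delta=\partial U$.

Join the $2g+1$ branch points other than $q(p)$ by a chain of $2g$ arcs missing $q(U)$.
The preimages of these arcs are non-separating simple closed curves $c_1,\ldots,c_{2g}$.
Writing $t_c$ for the right-handed Dehn twist along $c$, we put
\[
h=(t_{c_1}\cdots t_{c_{2g}})^{2g+1}.
\]
The classical chain relation (see \cite[Proposition 4.12 and Section 9.4]{FM}) says that
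\begin{equation}\label{chain}
h\simeq\iota\ \text{ relative to } p,\qquad h^2\simeq t_\delta\ \text{ relative to } U,
\end{equation}
where $\simeq$ denotes isotopy.
Indeed, $t_{c_i}$ lifts the half twist along the $i$-th arc, so $h$ lifts the full twist on $2g+1$ strands, which is the Dehn twist along $q(\delta)$.
Since $\delta$ covers $q(\delta)$ twice, this lift is the identity on $U$, makes half a turn across a collar of $U$, and equals $\iota$ beyond the collar.
Both assertions follow.

\begin{lem}\label{piece}
There is an LF $X\rightarrow D^2$ with fiber $\Sigma$, together with a section $s$, such that $\partial X$ is the mapping torus of $\iota$ and $s(\partial D^2)$ is the circle swept out by $p$.
Its critical points lie in distinct fibers, there is at least one of them, and its vanishing cycles are non-separating.
\end{lem}

\noindent
{\it (Proof)}:
We use the construction of Kas \cite{Kas} (see also \cite[Section 8.2]{GS}).
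Attach $2$-handles to $D^2\times\Sigma$ along the curves in the word $h$, placed in successive boundary fibers, with framing $-1$ relative to the fiber.
The result is an LF over $D^2$ with these vanishing cycles, whose boundary is the mapping torus of $h$.
The curves miss $p$, so $D^2\times\{p\}$ gives a section.
Now apply the first isotopy in \eqref{chain}. \hfill $\square$

\section{Infinitely many sections}\label{pro1}

We first build the fibration, then write down its sections, and finally compare their normal bundles.
All gluings are made along product collars, and all sections are taken to be constant in the collar direction.

\medskip

\noindent
{\it (Proof of Theorem \ref{main})}:
Consider the annulus $\{1/2\leq|w|\leq2\}$.
Its quotient by $w\mapsto1/w$ is a disk $D_h$, whose boundary we identify with the circle $S^1=\{|w|=2\}$.
Remove from the annulus small invariant open disks around the fixed points $w=\pm1$, and call the remainder $\tilde{P}$.
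Its image $P\subset D_h$ is the complement of two disks, and
\[
(\tilde{P}\times\Sigma)\big/\bigl((w,x)\sim(1/w,\iota(x))\bigr)\longrightarrow P
\]
is a $\Sigma$-bundle.
Over $\partial D_h$ it is the product $S^1\times\Sigma$.
Over each of the other two boundary circles it is the mapping torus of $\iota$, and there we glue in a copy of $X$ from Lemma \ref{piece}.
This gives an LF $M_h\rightarrow D_h$ with $\partial M_h=S^1\times\Sigma$.

Next, attach a $3$-dimensional $2$-handle to $\Sigma\times[0,1]$ along the curve $\{|z|=1/2\}\times\{1\}$, away from the annulus $A'=\{3/4\leq|z|\leq2\}$.
We obtain a cobordism $W$ from $\Sigma$ to a connected surface $\Sigma'$ of genus $g-1$.
It carries a Morse function $\mu:W\rightarrow[0,1]$ which has one critical point, of index $2$, and which is the projection on $A'\times[0,1]$.
In $\Sigma'$ the inner boundary of $A'$ has been capped off, so the coordinate $z$ extends from $A'$ to a disk $\Delta=\{|z|\leq2\}\subset\Sigma'$.
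Taking another disk $D_l$ and gluing by the identity maps, we define
\[
f:M=M_h\cup(S^1\times W)\cup(D_l\times\Sigma')\longrightarrow D_h\cup(S^1\times[0,1])\cup D_l=S^2,
\]
where $f$ is $\mathrm{id}\times\mu$ on the second piece and the projection on the third.

The critical set of $\mathrm{id}\times\mu$ is one circle of indefinite folds, so $f$ is a genus-$g$ simplified BLF with both kinds of singularities.
All its vanishing cycles are non-separating.
Hence each fiber, with its critical point removed if it has one, is a connected surface of genus at least $g-1\geq1$.
By invariance of domain, an embedded sphere in the fiber would contain this whole surface, which is impossible.
This proves (1).

We now define the sections.
Choose a smooth odd function $\beta:[-\pi,\pi]\rightarrow\mathbb{R}$ which equals $0$ near $0$ and $2\pi$ near $\pi$, and put
\[
u(re^{i\theta})=e^{i\beta(\theta)}\in\{|z|=1\}\subset A'.
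\]
This is a deformation of $(w/|w|)^2$.
It winds twice along $S^1$ and satisfies
\begin{equation}\label{equiv}
u(1/w)=1/u(w).
\end{equation}
It equals $1$ near $w=\pm1$, and we may assume that it equals $1$ on a neighborhood of the two removed disks.
For $k\in\mathbb{Z}$, let $\sigma_k$ be the following section:
\begin{itemize}
\item in both copies of $X$, it is $s$;
\item over $P$, it is the graph $z=u(w)^k$, which descends to the quotient by \eqref{equiv};
\item over $S^1\times[0,1]$, it is the graph $z=u(w)^k$ in $S^1\times A'\times[0,1]$;
\item over $D_l$, it is the graph of any smooth map $D_l\rightarrow\Delta$ with boundary values $u^k$.
\end{itemize}
These pieces agree along the circles where they meet.

It remains to compute the squares.
Over $P\cup(S^1\times[0,1])$, the fiberwise rotation
\[
R_w(z)=u(w)^kz
\]
carries $\sigma_0$ to $\sigma_k$.
It is well defined over $P$ because $\iota\circ R_w=R_{1/w}\circ\iota$ on $A$ by \eqref{equiv}, and it is the identity near the two copies of $X$.
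Choose a nowhere zero vertical vector field $v_0$ along $\sigma_0$ over the disk $S^2\setminus\mathrm{int}\,D_l$.
Applying $dR_w$, and leaving $v_0$ unchanged in the copies of $X$, we get a nowhere zero vertical vector field $v_k$ along $\sigma_k$ over the same disk.

Over $D_l$, the coordinate $z$ on $\Delta$ trivializes the normal bundle of every $\sigma_k$.
Therefore $[\sigma_k]^2$ is the winding number of $v_k$ along $\partial D_l$ in this coordinate, and there we have
\[
v_k=u^kv_0.
\]
The boundary orientation of $\partial D_l$ is opposite to that of $S^1=\partial D_h$, so $u$ has winding number $-2$ along $\partial D_l$.
We conclude that $[\sigma_k]^2=[\sigma_0]^2-2k$.
This proves (2), and hence Theorems \ref{main} and \ref{main1}. \hfill $\square$

\section{Sections with a prescribed square}\label{pro2}

The sections $\sigma_k$ realize all integers of one parity.
A single further fibration accounts for the other parity.

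\medskip

\noindent
{\it (Proof of Theorem \ref{main2})}:
A factorization of $t_\delta$ into right-handed Dehn twists, relative to $U$, defines an LF over $S^2$ with a section of square $-1$ \cite[Lemma 2.3]{Smi}.
Let $Y\rightarrow S^2$ and $\tau$ be the LF and the section obtained in this way from $h^2\simeq t_\delta$.

Take a regular fiber of $f$ inside one copy of $X$, where all the $\sigma_k$ coincide with $s$, and take a regular fiber of $Y$.
Choose product neighborhoods $D^2\times\Sigma$ of these fibers in which $s$ and $\tau$ become $D^2\times\{p\}$, and form the fiber sum using the identity of $\Sigma$.
The result $f'$ is again a genus-$g$ simplified BLF with property (1) of Theorem \ref{main}, since we have only added Lefschetz singularities with non-separating vanishing cycles to the higher side.

Each $\sigma_k$ joins with $\tau$ to form a section of $f'$.
The Euler numbers of the normal bundles add, so this section has square $[\sigma_0]^2-2k-1$.
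Thus every integer is the square of a section of either $f$ or $f'$. \hfill $\square$

\end{document}
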